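\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fH}{\mathfrak{H}}

\title{Collapsing of Enriques--Einstein--Hitchin Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the collapsed Gromov--Hausdorff limits of Ricci-flat metrics on the free quotient of a K3 surface by $\Z_2\times\Z_2$. The three-dimensional limits are exactly the flat orbifolds of six space groups. The two-dimensional limits are exactly the discs given by an explicit family of real Jacobian elliptic K3 surfaces. The only other collapsed limit is a segment. This completes the classification of the collapsed limits of non-flat Einstein four-manifolds with equality in the Hitchin--Thorpe inequality.
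\end{abstract}

\section{Introduction}

A closed oriented Einstein four-manifold satisfies $2\chi\ge 3|\tau|$. Hitchin \cite{Hi} proved that in the case of equality it is either flat, or the quotient of a hyperkähler K3 surface by a free isometric action of the trivial group, of $\Z_2$, or of
\[
G=\Z_2\times\Z_2=\{1,\sigma_1,\sigma_2,\sigma_3\}.
\]
These three families are the only known non-flat closed orientable Ricci-flat four-manifolds. The members of the last family are called Enriques--Einstein--Hitchin manifolds, and we refer to their metrics as \emph{Hitchin metrics}. Degtyarev--Kharlamov \cite{DK} showed that they form one deformation class.

The degenerations of the first two families are understood. For K3 surfaces, Sun--Zhang \cite{SZ} and Ouyang \cite{Ou1} classified the collapsed limits, examples of which were constructed in \cite{GW,GTZ2,Fo}. Ouyang--Tian \cite{OT} then proved the conjecture of Odaka--Oshima \cite{OO} that the limit depends continuously on a point of a Satake compactification. Ouyang \cite{Ou2} treated Enriques surfaces.

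In this paper we settle the remaining case. Let $\fH$ be the set of isometry classes of Hitchin metrics of unit diameter, and let $\fH_d$ be the set of $d$-dimensional spaces in its Gromov--Hausdorff closure. All spaces below are understood to be rescaled to unit diameter. A limit is a $G$-quotient of a limit of K3 surfaces, but the limiting action is no longer free. The problem is to decide which K3 limits, and which actions on them, occur.

\begin{thm}\label{three}
$\fH_3$ consists exactly of the flat orbifolds $\R^3/\Gamma$, where $\Gamma$ is a space group of one of the six types
\[
Pnna,\quad Pcca,\quad Pccn,\quad Pbcn,\quad Pbca,\quad Ibca,
\]
with arbitrary lattice parameters.
\end{thm}

To describe $\fH_2$, let $A(t),B(t)$ be polynomials of degrees at most $8$ and $12$, and put $\Delta=4A^3+27B^2$. We call $(A,B)$ a \emph{K3 pair} if $\Delta\not\equiv0$ and there is no point of $\PP^1$ where $A$ and $B$ vanish to orders at least $4$ and $6$. The curves $E_t\colon y^2=x^3+A(t)x+B(t)$ then define a Jacobian elliptic K3 surface. Its base carries the special Kähler metric
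\[
g_{A,B}=\Big(\int_{E_t}\Big|\frac{dx}{y}\Big|^2\Big)\,|dt|^2 .
\]

\begin{defi}\label{hyp}
A K3 pair is \emph{hyperbolic} if $A$ and $B$ are even and one of the following holds.
\begin{enumerate}
\item[(I)] $A,B$ are real, and $\Delta\le0$ on $\R\cup i\R$. Here $G$ acts by $t\mapsto\pm t,\ \pm\bar t$.
\item[(II)] On $|t|=1$, the functions $t^{-4}A$ and $t^{-6}B$ are real and $t^{-12}\Delta\le0$. Here $G$ acts by $t\mapsto\pm t,\ \pm1/\bar t$.
\end{enumerate}
In both cases we write $D(A,B)=(\PP^1,g_{A,B})/G$.
\end{defi}

\begin{thm}\label{two}
$\fH_2$ consists exactly of the spaces $D(A,B)$ with $(A,B)$ hyperbolic. In particular, every two-dimensional limit is a closed disc.
\end{thm}

For comparison, the two-dimensional limits are spheres for K3 surfaces, and spheres, projective planes or discs for Enriques surfaces \cite{Ou2}.

\begin{thm}\label{all}
The closure of $\fH$ consists of $G$-quotients of hyperkähler K3 orbifolds, the spaces in Theorems \ref{three} and \ref{two}, and the unit segment. The limit of a collapsing sequence is determined by the boundary datum of its periods (Definition \ref{datum}).
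\end{thm}

In Section \ref{periods} we deduce the last assertion from \cite{OT}, by the connectedness argument of \cite[Prop.~5.9]{OT} and \cite[\S\S3--4]{Ou2}. This reduces the classification to finding one computable sequence for each boundary datum. In Section \ref{sec3} we show that every three-dimensional limit can be reached through flat Kummer orbifolds on which $G$ still acts. In Section \ref{sec2} we determine which Jacobian fibrations have a torsor with a free $G$-action.

\section{Periods of Hitchin Metrics}\label{periods}

\subsection{The Period Domain}

Let $X$ be the K3 cover of a Hitchin metric. A symplectic automorphism has fixed points, so $G$ acts faithfully on the parallel self-dual forms. We can therefore choose a hyperkähler triple such that $\sigma_j$ fixes $\omega_j$ and negates the other two forms. Each $\sigma_j$ is an Enriques involution for the complex structure of $\omega_j$.

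By \cite{DK}, we may fix the action of $G$ on the K3 lattice $\Lambda=H^2(X,\Z)$. A \emph{root} is a vector of square $-2$.

\begin{lem}\label{enr}
Each $\sigma_j$ has trace $-2$ on $\Lambda$ and fixes no root. Moreover $(v,\sigma_jv)$ is even for all $v\in\Lambda$.
\end{lem}

\begin{proof}
By \cite[VIII, Lemma 19.1]{BHPV}, an Enriques involution acts on $U^3\oplus E_8(-1)^2$ by $(z_1,z_2,z_3,x,y)\mapsto(-z_1,z_3,z_2,y,x)$. The three claims follow, since fixed vectors have square divisible by $4$.
\end{proof}

Write $\Lambda_\Q=\Lambda_0\oplus\Lambda_1\oplus\Lambda_2\oplus\Lambda_3$, where $\Lambda_0$ is the $G$-invariant part and $\Lambda_j$ is the isotypic component containing $[\omega_j]$ after tensoring with $\R$. By Lemma \ref{enr}, $\Lambda_0$ has signature $(0,4)$ and the others have signature $(1,5)$. Let $\mathbb H_j$ be one sheet of $\{p\in\Lambda_j\otimes\R:p^2=1\}$, and put
\[
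\mathcal D=\mathbb H_1\times\mathbb H_2\times\mathbb H_3 .
\]
A point $P=(p_1,p_2,p_3)$ spans a positive $3$-plane. It determines a hyperkähler K3 orbifold $X(P)$ of unit diameter, whose singularities are given by the roots orthogonal to $P$ \cite{KT}. Let $\mathcal D^\circ$ be the set where there are no such roots.

\begin{lem}\label{smooth}
$\mathcal D\setminus\mathcal D^\circ$ is a locally finite union of submanifolds of codimension at least two. For $P\in\mathcal D^\circ$, the group $G$ acts freely and isometrically on $X(P)$. The quotient $M(P)$ depends continuously on $P$, and every Hitchin metric arises in this way up to scale.
\end{lem}

\begin{proof}
A root is fixed by no $\sigma_j$, so at least two of its components in $\Lambda_1,\Lambda_2,\Lambda_3$ are non-zero. Orthogonality to it therefore imposes at least two independent conditions. Local finiteness is inherited from the K3 period domain.

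The Torelli theorem and the uniqueness of Ricci-flat Kähler metrics give an isometric action, which varies smoothly with $P$. Freeness is preserved in a smooth family of actions of a finite group on a closed manifold, and $\mathcal D^\circ$ is connected.
\end{proof}

\subsection{Boundary Data}

Each $\Lambda_j$ with $j\ge1$ is indefinite of rank $6$, hence isotropic. Let $e_j\in\Lambda_j\cap\Lambda$ be primitive, isotropic and positive on $\mathbb H_j$. Choose an isotropic $f_j\in\Lambda_j$ with $(e_j,f_j)=1$. Horospherical coordinates on $\mathbb H_j$ are given by
\begin{equation}\label{horo}
p_j=\delta_j\Big(f_j+x_j-\frac{x_j^2}{2}e_j\Big)+\frac{e_j}{2\delta_j},
\qquad \delta_j>0,\quad x_j\perp e_j,f_j .
\end{equation}

\begin{defi}\label{datum}
Fix $e_1,e_2,e_3$, and consider a sequence in $\mathcal D$ along which all $x_j$ and $\delta_j$ are bounded. We say that it has a \emph{boundary datum} $\xi$ in the following cases.
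\begin{enumerate}
\item[(a)] $\delta_1\to0$, and $p_2,p_3$ converge.
\item[(b)] $\delta_3\to0$, and $\delta_1/\delta_2$ and $\delta_2/\delta_3$ have positive finite limits.
\item[(c)] $\delta_3\to0$, $\delta_1/\delta_2\to0$, and $\delta_2/\delta_3$ has a positive finite limit.
\item[(d)] $\delta_2/\delta_3\to0$, and $\delta_1/\delta_2$ is bounded.
\end{enumerate}
The datum $\xi$ consists of the $e_j$, the type, and the limits just named.
\end{defi}

A finite-index subgroup of each $O(\Lambda_j\cap\Lambda)$ extends to $\Lambda$ and commutes with $G$. It acts on $\mathbb H_j$ with finite covolume and finitely many cusps. Passing to a subsequence, applying these groups, and renumbering so that $\delta_1\le\delta_2\le\delta_3$, we obtain:

\begin{lem}\label{reduce}
Up to these operations, every sequence in $\mathcal D$ either converges or has a boundary datum.
\end{lem}

Let $I=\Lambda\cap\langle e_1,e_2,e_3\rangle_\Q$ and $N=I^\perp/I$. Up to the sign of the form, $N$ is $E_8\oplus E_8$ or $D_{16}^+$. We use the following result.

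\begin{thm}[{\cite[Thm.~1.1]{OT}, with the boundary values of \cite[Ch.~6]{OO}}]\label{ot}
The map $P\mapsto X(P)$ is continuous and extends continuously to the adjoint Satake compactification of the K3 moduli space. Its boundary points and values are as follows.
\begin{enumerate}
\item[(a)] An isotropic line $\langle e\rangle$ with a positive plane in $(e^\perp/e)_\R$. The value is the special Kähler base of the Jacobian K3 surface with this period.
\item[(b)] An isotropic lattice $I$ of rank $3$, with an inner product up to scale. The value is a flat $T^3/\pm1$ if $N=D_{16}^+$, and the segment otherwise.
\item[(c)] A flag $\langle e\rangle\subset I$, with an inner product on $I/\langle e\rangle$ up to scale. The value is a flat $T^2/\pm1$ if $N=D_{16}^+$, and the segment otherwise.
\item[(d)] An isotropic plane. The value is the segment.
\end{enumerate}
\end{thm}

A sequence with datum $\xi$ lies in a Siegel set for the flag $\langle e_1\rangle\subset\langle e_1,e_2\rangle\subset I$. The $x_j$ are coordinates in the unipotent radical. The simple roots take the values $\log(\delta_2/\delta_1)$, $\log(\delta_3/\delta_2)$ and $\log(1/\delta_3)$, up to constants.

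By the definition of the Satake topology \cite[\S3]{OT}, the sequence converges to a boundary point of the type with the same letter, and this point depends only on $\xi$. Hence the $X(P_k)$ converge to a space $X_\xi$ depending only on $\xi$.

\begin{prop}\label{principle}
For each boundary datum $\xi$ there is a space $Y_\xi$, a quotient of $X_\xi$ by an isometric $G$-action, such that $M(P_k)\to Y_\xi$ for every sequence $P_k\in\mathcal D^\circ$ with datum $\xi$.
\end{prop}

\begin{proof}
By equivariant precompactness \cite{Fu}, every subsequential limit is a quotient of $X_\xi$ by an isometric $G$-action. The group $\operatorname{Isom}(X_\xi)$ is a compact Lie group \cite{CN}, so there are finitely many such actions up to conjugacy. Let $\mathcal Y$ be the finite set of their quotients.

Let $P_k,P_k'\in\mathcal D^\circ$ be two sequences with datum $\xi$. Join $P_k$ to $P_k'$ by a path $c_k$ that is linear in the coordinates $(\log\delta_j,x_j)$. By Lemma \ref{smooth}, a perturbation of size at most $1/k$ moves $c_k$ into $\mathcal D^\circ$.

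Every sequence $Q_k\in c_k$ has datum $\xi$. Thus the distance from $M(Q)$ to $\mathcal Y$ tends to zero uniformly for $Q\in c_k$. Since $c_k$ is connected and $\mathcal Y$ is finite, $M(P_k)$ and $M(P_k')$ are close to the same element of $\mathcal Y$ for large $k$. Applying this to any two convergent subsequences proves the claim.
\end{proof}

\section{Three-Dimensional Limit Spaces}\label{sec3}

\subsection{Admissible Space Groups}

Let $\mu_2^3\subset O(3)$ be the group of diagonal matrices. We write $\bar\gamma$ for the linear part of an isometry $\gamma$.

\begin{defi}
A space group $\Gamma\subset\operatorname{Isom}(\R^3)$ is \emph{admissible} if its point group is $\mu_2^3$, it contains no reflection, and all its point stabilizers have order at most two.
\end{defi}

Of the $28$ types with this point group, ten contain no reflection \cite[Nos.~47--74]{ITA}. Four of these, $Pnnn$, $Pban$, $Ccce$ and $Fddd$, have a stabilizer of order four. So the admissible groups are the six in Theorem \ref{three}.

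Up to permuting and rescaling the axes, each is generated by a lattice $L$, the map $-1$, and
\[
\operatorname{diag}(1,-1,-1)x+u_1,\qquad \operatorname{diag}(-1,1,-1)x+u_2,
\]
with the data of Table \ref{groups}.

\begin{table}[h]
\centering
\caption{Admissible space groups}\label{groups}
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & $L$ & $u_1$ & $u_2$ & Directions of rotation axes\\ \hline
$Pnna$ & $2\Z^3$ & $(0,1,1)$ & $(1,1,1)$ & $1,3$\\
$Pcca$ & $2\Z^3$ & $(1,0,1)$ & $(0,0,1)$ & $2,3$\\
$Pccn$ & $2\Z^3$ & $(1,0,1)$ & $(0,1,1)$ & $3$\\
$Pbcn$ & $2\Z^3$ & $(1,1,0)$ & $(0,0,1)$ & $2$\\
$Pbca$ & $2\Z^3$ & $(1,1,0)$ & $(0,1,1)$ & none\\
$Ibca$ & $2\Z^3+\Z(1,1,1)$ & $(1,1,0)$ & $(0,1,1)$ & $1,2,3$\\ \hline
\end{tabular}
\end{table}

\begin{lem}\label{character}
An admissible group has a homomorphism $\varphi\colon\Gamma\to\Z/2$ that equals $1$ on every rotation of order two.
\end{lem}

\begin{proof}
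In the first five cases, these rotations have at most two distinct linear parts. We take a character of $\mu_2^3$ that is non-trivial on each of them.

For $Ibca$, let $\varphi(\gamma)$ be the sum of the coordinates of $\gamma(0)\in\Z^3$ modulo $2$. This is a homomorphism, since $\mu_2^3$ acts trivially on $(\Z/2)^3$. For rotations in the directions $1,2,3$, the vector $\gamma(0)$ is congruent modulo $2$ to $(0,0,1)$, $(1,0,0)$, $(0,1,0)$ respectively.
\end{proof}

\begin{prop}\label{real3}
If $\Gamma$ is admissible, then $\R^3/\Gamma\in\fH_3$.
\end{prop}

\begin{proof}
For $\varepsilon>0$, let $\Gamma_\varepsilon$ be the group of isometries of $\R\times\R^3$ of the form
\[
(x_0,x)\mapsto\big(\det(\bar\gamma)\,x_0+\varepsilon m/2,\ \gamma x\big),
\qquad \gamma\in\Gamma,\quad m\in\Z,\quad m\equiv\varphi(\gamma)\bmod2 .
\]
An element whose linear part is not $\pm1$ has no fixed point. Indeed, if it had one, $\gamma$ would be a reflection or a rotation of order two. There are no reflections, and the lift of a rotation moves $x_0$.

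The elements with linear part $\pm1$ form a normal subgroup $\Gamma_\varepsilon^0$. Thus $G\cong\Gamma_\varepsilon/\Gamma^0_\varepsilon$ acts freely on the Kummer orbifold $\R^4/\Gamma^0_\varepsilon$. For the Kähler form $\omega=dx_0\wedge dx_1+dx_2\wedge dx_3$, one involution is holomorphic and the other two are antiholomorphic.

The action lifts to a free action on the minimal resolution. Let $C_1,\dots,C_{16}$ be the exceptional curves. The Kähler classes $[\omega]-s\sum[C_i]$, with $s>0$ small, are fixed by the holomorphic involution and negated by the others. Their Ricci-flat metrics are therefore $G$-invariant.

As $s\to0$, these metrics converge through the blow-down map to the flat orbifold \cite{Do}. So $\R^4/\Gamma_\varepsilon$ is a limit of Hitchin metrics. Finally, $\R^4/\Gamma_\varepsilon\to\R^3/\Gamma$ as $\varepsilon\to0$.
\end{proof}

\subsection{Invariant Kummer Periods}

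In Foscolo's description of collapse to $T^3/\pm1$ \cite{Fo}, the Kummer metrics are those in which sixteen movable points sit in pairs at the eight singular points. The next lemma is a lattice version of this arrangement, made compatible with $G$.

\begin{lem}\label{kummer}
Suppose $N=D_{16}^+$. Then $I^\perp$ contains a $G$-invariant set of $16$ mutually orthogonal roots whose rational span $K$ contains no other roots, up to sign.
\end{lem}

\begin{proof}
Choose an orthogonal basis $\epsilon_1,\dots,\epsilon_{16}$ of $N_\Q$ with $\epsilon_a^2=-1$, such that the roots of $N$ are $\pm\epsilon_a\pm\epsilon_b$. Then $G$ acts by signed permutations. Every lift to $I^\perp$ of a root of $N$ is a root of $\Lambda$, and lifts of orthogonal roots are orthogonal.

Let $\sigma\ne1$ be in $G$. Its trace is $-1$ on $I$ and on $\Lambda/I^\perp\cong I^*$. By Lemma \ref{enr}, its trace on $N$ is $0$.

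\medskip
\textbf{Step 1: $\sigma$ preserves none of the lines $\Q\epsilon_a$.}
Suppose it preserves $\Q\epsilon_a$. If it moved some line $\Q\epsilon_b$, then $v=\epsilon_a+\epsilon_b$ would have $(v,\sigma v)=\pm1$, contrary to Lemma \ref{enr}. So $\sigma$ is diagonal. As its trace is zero, we may assume it fixes $\epsilon_1,\dots,\epsilon_8$.

Let $I^-$ be the $(-1)$-eigenlattice of $\sigma$ in $I$, which has rank two. For a $\sigma$-fixed $v\in N$ with lift $\tilde v$, consider the class of $\sigma\tilde v-\tilde v$ in $I^-/(\sigma-1)I$. This class is additive in $v$, and it vanishes exactly when $v$ has a $\sigma$-fixed lift.

The group $I^-/(\sigma-1)I$ has order at most $4$, because $(\sigma-1)I\supset2I^-$. Hence two of the seven roots $\epsilon_1+\epsilon_b$, $2\le b\le8$, have the same class. Their difference lifts to a $\sigma$-fixed root, again contrary to Lemma \ref{enr}.

\medskip
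\textbf{Step 2: choice of the roots.}
By Step 1, $G$ has four free orbits on the sixteen lines. Renumber so that $\epsilon_1,\dots,\epsilon_4$ represent them. Choose lifts $r_1^\pm$ of $\epsilon_1\pm\epsilon_2$ and $r_2^\pm$ of $\epsilon_3\pm\epsilon_4$. The sixteen roots $\sigma r_i^\pm$, $\sigma\in G$, are mutually orthogonal. They form eight pairs, whose images span eight orthogonal coordinate planes of $N_\Q$.

Put $w_i=r_i^++r_i^-$. All the vectors $\pm2\epsilon_a$ have the same class in $N/2N$. So the classes of the $\sigma w_i$ in $I^\perp/2I^\perp$ lie in one coset of $I/2I$, which has eight elements.

If $\sigma w_i\equiv w_i$ for some $\sigma\ne1$, then $(w_i+\sigma w_i)/2$ is a $\sigma$-fixed root. This is impossible, so each $w_i$ has an orbit of four classes. Adding an element of $I$ to $r_2^+$, we can move $w_2$ out of the orbit of $w_1$. The eight vectors $\sigma w_i$ are then distinct modulo $2I^\perp$. Since $I^\perp$ is primitive, they are distinct modulo $2\Lambda$.

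\medskip
\textbf{Step 3: there are no other roots.}
The span $K$ maps isomorphically to $N_\Q$, and a root $r\in K$ maps to some $\pm\epsilon_a\pm\epsilon_b$. If $\epsilon_a,\epsilon_b$ lie in the same one of the eight planes, then $\pm r$ is one of our roots. Otherwise $2r$ is a signed sum of the four roots of two pairs. Two of the $\sigma w_i$ are then congruent modulo $2\Lambda$, contrary to Step 2.
\end{proof}

\subsection{Identification of the Limit}

\begin{prop}\label{typeb}
If $\xi$ has type (b) and $N=D_{16}^+$, then $Y_\xi=\R^3/\Gamma$ with $\Gamma$ admissible.
\end{prop}

\begin{proof}
Take $K$ as in Lemma \ref{kummer}. The space $K^\perp$ is $G$-invariant, non-degenerate of dimension $6$, and contains $e_1,e_2,e_3$. It therefore meets each of $\Lambda_1,\Lambda_2,\Lambda_3$ in a hyperbolic plane containing $e_j$, and is the sum of these three planes. Each plane cuts out a geodesic of $\mathbb H_j$ on which $x_j$ is constant.

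Choose a sequence $Q_k$ with datum $\xi$ in the product of the three geodesics, with all $\delta_j^2$ irrational. By \eqref{horo}, no non-zero rational vector of $K^\perp$ is orthogonal to $Q_k$. So all roots orthogonal to $Q_k$ lie in $K$, and $X(Q_k)$ has exactly sixteen singular points, all of type $A_1$.

Its orbifold Euler number is $24-16\cdot\frac32=0$, so it is flat by the Gauss--Bonnet formula. Its point group lies in $SU(2)$. An isometry with non-trivial linear part in $SU(2)$ has a fixed point, so the point group is $\pm1$. Thus $X(Q_k)=(\R^4/L_k)/\pm1$ for a lattice $L_k$.

\medskip
\textbf{The action on $X(Q_k)$.}
Let $P\in\mathcal D^\circ$ tend to $Q_k$. Then $X(P)\to X(Q_k)$, smoothly away from the singular points \cite{An,BKN}. Along a subsequence the $G$-actions converge. The limiting action has the same effect on the hyperkähler triple.

It is also free on the smooth locus. Otherwise, for $P$ close to $Q_k$, some involution of $X(P)$ would move a point by less than the injectivity radius there, and would fix the midpoint.

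Write $X(Q_k)/G=\R^4/\tilde\Gamma_k$. We have shown that
\begin{equation}\label{noplane}
\text{no non-trivial element of $\tilde\Gamma_k$ fixes a $2$-plane pointwise.}
\end{equation}
Choosing $P_k\in\mathcal D^\circ$ close enough to $Q_k$, we get $\R^4/\tilde\Gamma_k\to Y_\xi$ from Proposition \ref{principle}.

\medskip
\textbf{Passing to dimension three.}
Since $X_\xi$ has dimension three, exactly one successive minimum of $L_k$ tends to zero. For large $k$ the shortest vector $v_k$ is thus unique up to sign, and the point group preserves $\R v_k$.

An element of the point group acting on $v_k^\perp$ by $S\in O(3)$ acts on $v_k$ by $\det S$, and on self-dual forms by $(\det S)S$. The point group contains $-1$, and $G$ acts diagonally and faithfully on the triple. So the matrices $S$ form $\mu_2^3$ in a suitable orthonormal basis. Hence $\Gamma_k=\tilde\Gamma_k/\Z v_k$ is a space group on $\R^4/\R v_k$ with point group $\mu_2^3$.

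The lift of a reflection in $\Gamma_k$ would reverse $v_k$ and fix a $2$-plane. So $\Gamma_k$ has no reflections, by \eqref{noplane}.

A stabilizer of order greater than two would then be the Klein group of three rotations. Its preimage in $\tilde\Gamma_k$ acts by translations on the line over the fixed point, and this action is faithful by \eqref{noplane}. The preimage is discrete, hence cyclic, and cannot surject onto a Klein group. Thus $\Gamma_k$ is admissible.

Since $|v_k|\to0$, we have $\R^3/\Gamma_k\to Y_\xi$. Along a subsequence the type of $\Gamma_k$ is constant. Its three lattice parameters are bounded above by the diameter bound, and below because $\dim Y_\xi=3$. They subconverge, and the result follows.
\end{proof}

\section{Two-Dimensional Limit Spaces}\label{sec2}

\subsection{Hyperbolic Pairs}

Let $\pi\colon S\to\PP^1$ be an elliptic K3 surface with holomorphic volume form $\Omega$. Integrating $\Omega$ over cycles in the smooth fibres gives a lattice $\mathcal L\subset T^*\PP^1$. This is the integral special Kähler structure of the base. By \cite[Thm.~2]{Ou1}, it is equivalent to the Jacobian fibration together with a volume form, and over the regular locus the Jacobian is $T^*\PP^1/\mathcal L$.

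There is a unique K3 pair $(A,B)$ for which $\mathcal L_t$ is $dt$ times the period lattice of $dx/y$ on $E_t$. The tensors
\[
a=A\,\partial_t^{4},\qquad b=B\,\partial_t^{6}
\]
do not depend on the coordinate $t$.

Suppose $G$ acts faithfully on $\PP^1$, with one holomorphic and two antiholomorphic involutions. Write the first as $t\mapsto-t$. The others have the form $c\bar t$ with $|c|=1$, or $c/\bar t$ with $c$ real. After rescaling $t$, the action is therefore (I) or (II) of Definition \ref{hyp}.

That definition can now be stated without coordinates. First, $a$ and $b$ are $G$-invariant, where antiholomorphic maps act conjugate-linearly. Second, on the fixed circle of each reflection, write $a=A_vv^4$ and $b=B_vv^6$ with $v$ tangent to the circle; then $x^3+A_vx+B_v$ has only real roots. At a smooth fibre the second condition says that $\mathcal L_t$ is \emph{rectangular}, that is, generated by a real and an imaginary period.

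Let $Z\subset\PP^1$ be the set of points with non-trivial stabilizer in $G$, and let $\mathcal M_{\rm Jac}$ be the moduli space of Jacobian elliptic K3 surfaces.

\begin{lem}\label{limits}
\begin{enumerate}
\item Every hyperbolic pair is a limit of hyperbolic pairs of the same type with no singular fibre over $Z$.
\item If hyperbolic pairs of a fixed type converge, $(A_m,B_m)\to(A,B)$, and $(A,B)$ is a K3 pair, then it is hyperbolic and $D(A_m,B_m)\to D(A,B)$.
\item If the classes of hyperbolic pairs $(A_m,B_m)$ converge in $\mathcal M_{\rm Jac}$, then a subsequence of $D(A_m,B_m)$ converges, after rescaling, to $D(A,B)$ for some hyperbolic pair.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Replace $A$ by $A-\varepsilon(1+t^4)^2$ in type (I), and by $A-\varepsilon t^4$ in type (II). This makes the inequality strict on the fixed circles. Strictness is an open condition, so in type (II) a further small invariant perturbation makes the fibres over $0$ and $\infty$ smooth. Being a K3 pair is also an open condition.

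(2) The conditions of Definition \ref{hyp} are closed. For any K3 pair, the curvature of $g_{A,B}$ is a positive measure of mass $4\pi$ whose atoms are smaller than $2\pi$; see the local models in \cite[\S3]{Ou1}.

The conformal factors converge locally uniformly away from the zeros of $\Delta$. Their logarithms are, up to constants, Green potentials of the curvature measures minus a fixed smooth form. So every weak limit of these measures is the curvature measure of $g_{A,B}$, and the constants converge.

Reshetnyak's theorem \cite{Re} states that the distance functions then converge uniformly, provided that the limit measure has no atom of mass at least $2\pi$. These functions are $G$-invariant, so the quotients converge.

(3) The space $\mathcal M_{\rm Jac}$ is an open subset of the geometric quotient of the stable pairs by scalings and $PGL_2$, and $PGL_2$ acts properly on the projectivized stable locus \cite{Mi}. After Möbius transformations and complex scalings, the pairs converge to a K3 pair.

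By properness, the transported $G$-actions subconverge. For an antiholomorphic element, apply properness to its composition with complex conjugation. Nearby actions of a finite group are conjugate by elements close to the identity. So we may assume that all the actions equal (I), or all equal (II).

Passing to a subsequence, the phases of the scaling factors converge, and we may remove them. Positive scalings preserve hyperbolicity. Now apply (2).
\end{proof}

\subsection{Relation with Free Actions}

By a \emph{$G$-fibration} we mean an elliptic K3 surface with a free $G$-action that permutes the fibres, with $\sigma_1$ holomorphic and $\sigma_2,\sigma_3$ antiholomorphic. Such a surface is projective, since it covers an Enriques surface.

\begin{prop}\label{fib}
Let $\pi\colon S\to\PP^1$ be a $G$-fibration with fibre class $e$. For a suitable $\Omega$ and coordinate $t$, its pair $(A,B)$ is hyperbolic.

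Let $\kappa$ be a Kähler class with $\sigma_1^*\kappa=\kappa$ and $\sigma_2^*\kappa=-\kappa$. Then the Ricci-flat metrics in the classes $e+s\kappa$ descend to Hitchin metrics, which converge to $D(A,B)$, up to scale, as $s\to0$.
\end{prop}

\begin{proof}
We have $\sigma_1^*\Omega=-\Omega$, and we choose the phase of $\Omega$ so that $\sigma_2^*\Omega=\bar\Omega$. If $\sigma_1$ acted trivially on the base, it would act on the fibres by translations and preserve $\Omega$. Hence $G$ acts faithfully on $\PP^1$. It preserves $\mathcal L$, so $a$ and $b$ are invariant.

Over a point of a fixed circle, a smooth fibre carries a free antiholomorphic involution. In a suitable linear coordinate this is $z\mapsto\bar z+c$, where $c+\bar c$ is a period. Suppose the lattice is not rectangular. After real scaling it is $\Z+\tau\Z$ with $\operatorname{Re}\tau=\frac12$. Subtracting a multiple of $\tau$ makes $c$ imaginary, and then the involution has fixed points. So the lattice is rectangular. By continuity, the inequality of Definition \ref{hyp} holds on the whole circle.

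The class $e+s\kappa$ is fixed by $\sigma_1$ and negated by $\sigma_2$, so its Ricci-flat metric is $G$-invariant. By \cite{GTZ1,GTZ2}, these metrics converge to the completion of a multiple of $g_{A,B}$, and over the regular locus the convergence is realized by $\pi$. As $\pi$ is equivariant, the quotients converge to $D(A,B)$.
\end{proof}

\begin{prop}\label{torsor}
Every hyperbolic pair with no singular fibre over $Z$ is the pair of a $G$-fibration.
\end{prop}

\begin{proof}
Let $J\to\PP^1$ be the Jacobian K3 surface of the pair. Let $\sigma_1$ act on $T^*\PP^1$ by minus the cotangent lift of $t\mapsto-t$. Let $\sigma_2$ act by the conjugate-linear cotangent lift of $t\mapsto\bar t$, or of $t\mapsto1/\bar t$. These maps commute and preserve $\mathcal L$. By minimality they define an action on $J$, which is free outside the fibres over $Z$.

We modify this action near $Z$. Let $W$ be a small invariant neighbourhood of $Z$ that retracts onto $Z$. A homomorphism $\chi$ from $G$ to the invariant $2$-torsion sections over $W$ defines a new action $\sigma'=\sigma+\chi(\sigma)$ on $J|_W$. We will find $\chi$ for which this action is free, together with a holomorphic section $h$ over $W\setminus Z$ such that translation by $h$ carries the old action to the new one.

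\medskip
\textbf{Type (I).} Here $Z=\R\cup i\R\cup\{\infty\}$. In the fibre coordinate $z\,dt$,
\[
\sigma_1(t,z)=(-t,z),\qquad \sigma_2(t,z)=(\bar t,\bar z),\qquad \sigma_3(t,z)=(-\bar t,\bar z).
\]
Along $Z$ the lattice is rectangular. Let $\eta$ and $\eta'$ be half of its real and imaginary generators. The factor $-t^2$ relating $z$ to the coordinate at infinity is real on $Z$. So $\eta$ and $\eta'$ are continuous invariant $2$-torsion sections over $Z$, and they extend to $W$. Put
\[
\chi(\sigma_1)=\eta',\qquad\chi(\sigma_2)=\eta,\qquad\chi(\sigma_3)=\eta+\eta' .
\]
Then $\sigma_1'$ is a non-zero translation over $0$ and $\infty$. Over their fixed circles, $\sigma_2'$ and $\sigma_3'$ shift $\operatorname{Re}z$ by half a real period. So the new action is free.

The group $G$ permutes the four open quadrants simply transitively. We take $h=\chi(\sigma)$ over the image of the first quadrant under $\sigma$.

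\medskip
\textbf{Type (II).} Here $Z=\{|t|=1\}\cup\{0,\infty\}$. Near the circle use the frame $dt/(it)$, in which $\sigma_2$ acts by conjugation. Let $\eta$ be half of the real generator of the lattice. Put $\chi(\sigma_1)=0$ and $\chi(\sigma_2)=\eta$. Take $h=0$ inside the circle and $h=\eta$ outside. Only $\sigma_2$ fixes points of the circle, and $\sigma_2'$ is free as before.

Near $0$, choose a primitive period $\lambda(t)\,dt$. The function $\lambda$ is even, because $\sigma_1$ acts trivially on the central fibre. Put
\[
\chi(\sigma_1)=\frac{\lambda}{2},\qquad \chi(\sigma_2)=0,\qquad h=\frac{\lambda(t)\log t}{2\pi i}.
\]
As in Kodaira's logarithmic transformation, $h$ is single-valued modulo $\mathcal L$, and $h(-t)=h(t)+\lambda/2$. Transport these data to a neighbourhood of $\infty$ by $\sigma_2$. Then $\sigma_1'$ is a non-zero translation over $0$ and $\infty$.

\medskip
In both cases, glue $J|_{\PP^1\setminus Z}$ with the old action to $J|_W$ with the new one, using translation by $h$. The result is a compact elliptic surface $S$ with a free $G$-action of the required kind.

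Translations by holomorphic sections preserve the volume form. So $S$ has trivial canonical bundle and the same lattice $\mathcal L$. Its fibres are those of $J$, so its Euler number is $24$. Hence $S$ is a K3 surface.
\end{proof}

\subsection{Identification of the Limit}

\begin{prop}\label{typeac}
If $\xi$ has type (a), or has type (c) with $N=D_{16}^+$, then $Y_\xi$ is homothetic to $D(A,B)$ for a hyperbolic pair.
\end{prop}

\begin{proof}
\textbf{Type (a).} Let $p_2,p_3$ be the limits in $\xi$. Suppose first that they are \emph{generic}: no non-zero vector of $\Lambda_j$ is orthogonal to $p_j$, for $j=2,3$.

The K3 surface $S$ with period $p_2+ip_3$ then has Picard lattice $\Lambda^{\sigma_1}$, which contains no roots. We may mark it so that every point of $\mathbb H_1$ is a Kähler class. The class $e_1$ is primitive, isotropic and nef, so it defines an elliptic fibration. Since $\sigma^*e_1=\pm e_1$ for all $\sigma\in G$, this is a $G$-fibration by Lemma \ref{smooth}.

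Take $x_1=0$ and let $\delta_1\to0$. By \eqref{horo}, $p_1$ is proportional to $e_1+s(e_1+f_1)$ with $s\to0$. Propositions \ref{principle} and \ref{fib} give the claim.

In general, choose generic pairs $(p_2^m,p_3^m)\to(p_2,p_3)$, with data $\xi_m$. A diagonal sequence has datum $\xi$, so $Y_{\xi_m}\to Y_\xi$. The Jacobian of the $m$-th surface has as its period the image of $p_2^m+ip_3^m$ in $(e_1^\perp/e_1)\otimes\mathbb C$. The period map identifies $\mathcal M_{\rm Jac}$ with the arithmetic quotient of the corresponding period domain \cite[Ch.~7]{OO}. So these Jacobians converge in $\mathcal M_{\rm Jac}$, and Lemma \ref{limits}(3) applies.

\medskip
\textbf{Type (c).} Let $\xi_m$ be data of type (b) with the same $e_j$ and the same limit of $\delta_2/\delta_3$, in which the limit of $\delta_1/\delta_2$ is $1/m$. Again a diagonal sequence shows that $Y_{\xi_m}\to Y_\xi$.

By Proposition \ref{typeb}, $Y_{\xi_m}=\R^3/\Gamma_m$ with $\Gamma_m$ admissible. Along a subsequence the type is fixed and the lattice parameters converge. Exactly one of them tends to zero, because $\dim Y_\xi=2$. Therefore $Y_\xi=\R^2/\Gamma'$, where $\Gamma'$ is the projection of an admissible group $\Gamma$ along a coordinate axis.

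Let $L'$ be the projection of the lattice of $\Gamma$, and put $\Sigma=(\R^2/L')/\pm1\cong\PP^1$, with the origin at an inversion centre. Then $Y_\xi=\Sigma/G$, where $G=\mu_2^3/\pm1$. In the coordinate $z$ on $\R^2=\mathbb C$, two involutions of $G$ act as $\pm\bar z+\text{const}$.

The third is represented by an element $\gamma\in\Gamma$ whose linear part reverses only the collapsed axis. It acts on $\R^2$ by a translation. This translation is not in $L'$, since otherwise the product of $\gamma$ with a lattice element would be a reflection. So $G$ acts faithfully on $\Sigma$.

The tensor $q=\partial_z^2$ descends to a holomorphic section of $(T\Sigma)^{\otimes2}$ with four simple zeros. Put $a=-q^2$ and $b=0$. This is a $G$-invariant K3 pair. Along the fixed circles its cubic is $x^3-x$, so it is hyperbolic. Its metric is a constant multiple of $|dz|^2$, which proves the claim.
\end{proof}

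\begin{proof}[Proof of Theorems \ref{three}, \ref{two} and \ref{all}]
Let $Y$ be a limit of Hitchin metrics. By Lemmas \ref{smooth} and \ref{reduce}, we may write $Y=\lim M(P_k)$ up to scale, where $P_k$ either converges in $\mathcal D$ or has a boundary datum $\xi$.

In the first case, $Y$ is a $G$-quotient of a hyperkähler K3 orbifold. In the second, $Y=Y_\xi$ by Proposition \ref{principle}, and Theorem \ref{ot} leaves three possibilities.
\begin{enumerate}
\item $\xi$ has type (b) and $N=D_{16}^+$. Then $Y$ is as in Theorem \ref{three}, by Proposition \ref{typeb}.
\item $\xi$ has type (a), or type (c) with $N=D_{16}^+$. Then $Y$ is as in Theorem \ref{two}, by Proposition \ref{typeac}.
\item $X_\xi$ is a segment. Then so is its quotient $Y$.
\end{enumerate}

It remains to see that all these spaces occur. The flat orbifolds occur by Proposition \ref{real3}, and the segment arises from any datum of type (d).

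Let $(A,B)$ be hyperbolic with no singular fibre over $Z$. Proposition \ref{torsor} gives a $G$-fibration. For any Kähler class $\kappa_0$ on it, the class
\[
\kappa=\kappa_0+\sigma_1^*\kappa_0-\sigma_2^*\kappa_0-\sigma_3^*\kappa_0
\]
satisfies the hypothesis of Proposition \ref{fib}. Thus $D(A,B)\in\fH_2$. By Lemma \ref{limits}(1) and (2), the same holds for every hyperbolic pair.

Finally, $\PP^1/G$ is a closed quadrant in type (I), and the quotient of the closed unit disc by $t\mapsto-t$ in type (II). Both are closed discs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} M. T. Anderson, The $L^2$ structure of moduli spaces of Einstein metrics on 4-manifolds, Geom. Funct. Anal. 2 (1992).

\bibitem{BKN} S. Bando, A. Kasue and H. Nakajima, On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth, Invent. Math. 97 (1989).

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact Complex Surfaces}, 2nd ed., Springer, 2004.

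\bibitem{CN} T. H. Colding and A. Naber, Sharp Hölder continuity of tangent cones for spaces with a lower Ricci curvature bound and applications, Ann. of Math. 176 (2012).

\bibitem{DK} A. Degtyarev and V. Kharlamov, Empty real Enriques surfaces and Enriques--Einstein--Hitchin 4-manifolds, arXiv:alg-geom/9704003.

\bibitem{Do} S. K. Donaldson, Calabi--Yau metrics on Kummer surfaces as a gluing problem, in \emph{Advances in Geometric Analysis}, International Press, 2012.

\bibitem{Fo} L. Foscolo, ALF gravitational instantons and collapsing Ricci-flat metrics on the K3 surface, J. Differential Geom. 112 (2019).

\bibitem{Fu} K. Fukaya, Theory of convergence for Riemannian orbifolds, Japan. J. Math. 12 (1986).

\bibitem{GTZ1} M. Gross, V. Tosatti and Y. Zhang, Collapsing of abelian fibered Calabi--Yau manifolds, Duke Math. J. 162 (2013).

\bibitem{GTZ2} M. Gross, V. Tosatti and Y. Zhang, Gromov--Hausdorff collapsing of Calabi--Yau manifolds, Comm. Anal. Geom. 24 (2016).

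\bibitem{GW} M. Gross and P. M. H. Wilson, Large complex structure limits of K3 surfaces, J. Differential Geom. 55 (2000).

\bibitem{ITA} T. Hahn (ed.), \emph{International Tables for Crystallography}, Vol. A, 5th ed., 2002.

\bibitem{Hi} N. Hitchin, Compact four-dimensional Einstein manifolds, J. Differential Geom. 9 (1974).

\bibitem{KT} R. Kobayashi and A. Todorov, Polarized period map for generalized K3 surfaces and the moduli of Einstein metrics, Tohoku Math. J. 39 (1987).

\bibitem{Mi} R. Miranda, The moduli of Weierstrass fibrations over $\PP^1$, Math. Ann. 255 (1981).

\bibitem{OO} Y. Odaka and Y. Oshima, \emph{Collapsing K3 Surfaces, Tropical Geometry and Moduli Compactifications of Satake, Morgan--Shalen Type}, MSJ Memoirs 40, 2021.

\bibitem{Ou1} Z. Ouyang, Collapsing of K3 surfaces and special Kähler structures, arXiv preprint, 2025.

\bibitem{Ou2} Z. Ouyang, Metric degenerations and Satake compactification of Enriques surfaces, arXiv:2608.15508.

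\bibitem{OT} Z. Ouyang and G. Tian, Compactification of metric moduli space of K3 surfaces, arXiv:2512.13315.

\bibitem{Re} Yu. G. Reshetnyak, Two-dimensional manifolds of bounded curvature, in \emph{Geometry IV}, Encyclopaedia Math. Sci. 70, Springer, 1993.

\bibitem{SZ} S. Sun and R. Zhang, Collapsing geometry of hyperkähler 4-manifolds and applications, Acta Math. 232 (2024).

\end{thebibliography}
\end{document}
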